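\documentclass[12pt]{article}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\T}{^\intercal}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\At}{\tilde A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Exact Sample Complexity of PhaseMax\\ over All Anchors and All Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
PhaseMax is a linear program that recovers $x_0\in\R^n$ from phaseless measurements with the help of an anchor vector. Hand and Voroninski proved that $cn$ Gaussian measurements suffice for all anchors within relative distance $0.6$ of a fixed signal. Sharp constants were later found for anchors that are independent of the measurements, an assumption that fails when the anchor is computed from the data. We determine the optimal constant in the theorem of Hand and Voroninski for every relative distance $0<r<1$. We also determine the optimal constant for recovering all signals simultaneously. Both constants are sharp thresholds given by a variational formula, and the transition probabilities are exponentially small. The first is strictly larger than the threshold for independent anchors, and the second exceeds the first by at least one. The proof combines a Parisi formula for perceptrons on orthonormal frames with an argument that turns approximate solutions of the constraints into exact ones.
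\end{abstract}

\section{Introduction}

Real phase retrieval asks for a vector $x_0\in\R^n$, up to sign, given the magnitudes $y_i=|\ip{a_i,x_0}|$, $i=1,\dots,m$. Throughout, the $a_i$ are independent $\mathcal N(0,I_n)$ vectors. PhaseMax, due to Bahmani and Romberg \cite{BR} and Goldstein and Studer \cite{GS}, takes an anchor vector $\phi$ and solves
\begin{equation}\label{PhaseMax}
\begin{array}{ll}
\max & \ip{\phi,x}\\
\text{s.t.} & |\ip{a_i,x}|\le y_i,\quad i=1,\dots,m.
\end{array}
\end{equation}
Hand and Voroninski \cite{HV} showed that a fixed $x_0$ is the unique solution with high probability if $\|\phi-x_0\|<0.6\|x_0\|$ and $m\ge cn$, for an unspecified constant $c$. Their proof gives one event on which all such anchors succeed. It therefore covers anchors computed from the same measurements, such as spectral initializers.

The sharp results obtained since then concern an anchor that is independent of the $a_i$. Dhifallah, Thrampoulidis and Lu \cite{DTL} located the transition in that setting, confirming a prediction of \cite{DL}, and Salehi, Abbasi and Hassibi \cite{SAH} treated complex signals. Theorem~1 of \cite{DTL} also gives an outer bound on the whole feasible polytope, but this yields only a sufficient condition for arbitrary anchors. Finding the worst anchor is a non-convex problem. It amounts to finding the worst linear classifier that agrees with $x_0$ on all the $a_i$, which Engel and Van den Broeck \cite{EV} studied by the non-rigorous replica method.

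In this paper we find the exact threshold for arbitrary anchors, both for a fixed signal and for all signals at once. The two problems are perceptron models whose variables are $k=1$ and $k=2$ orthonormal vectors. For $k=1$, the free energy at positive temperature was computed recently by OpenAI \cite{OA}, Aronow and Lopatto \cite{AL}, and Fu and Sohn \cite{FS}; see also \cite{CM}. The paper \cite{AL} also treats the capacity for a constant negative margin, and \cite{FS} allows random potentials such as ours. For $k\ge2$, a formula at zero temperature was conjectured by Montanari and Zhou \cite{MZ}, and we know of no earlier proof of the free energy formula. We give one for every $k$. Like the recent work on $k=1$, it draws on established spin glass methods, here Mourrat's contact point argument \cite{M1,M2}, the Aizenman--Sims--Starr scheme \cite{ASS}, and Panchenko's synchronization theorem \cite{Potts,Pvec}. A free energy does not by itself decide whether every constraint can be met. We close that gap by counting nearly tight constraints, an idea suggested by the isostaticity of jammed systems \cite{FP,AL}.

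\section{Main Result}

Fix $0<r<1$ and put $\psi=\arccos r$. Call $x_0\ne0$ \emph{$r$-recoverable} if it is the unique solution of \eqref{PhaseMax} for every $\phi$ with $\|\phi-x_0\|<r\|x_0\|$. Up to scaling, these are the anchors at angle less than $\arcsin r$ from $x_0$, so the range $0<r<1$ covers all acute angles.

The thresholds are defined as follows. A \emph{path} is a step function $q$ on $[0,1)$ that equals a symmetric $k\times k$ matrix $Q_j$ on $[\zeta_j,\zeta_{j+1})$, where
\[
0=\zeta_0<\zeta_1<\dots<\zeta_{L+1}=1,\qquad 0\preceq Q_0\preceq\dots\preceq Q_L\prec I .
\]
Set $Q_{-1}=0$, $Q_{L+1}=I$ and $D_j=\sum_{l>j}\zeta_l(Q_l-Q_{l-1})$, and let
\[
S(q)=\frac12\Bigl[\tr(Q_0D_0^{-1})+\sum_{j=1}^L\frac1{\zeta_j}\log\frac{\det D_{j-1}}{\det D_j}+\log\det D_L\Bigr].
\]
Let $b\sim\mathcal N(0,1)$ and $z_j\sim\mathcal N(0,Q_j-Q_{j-1})$ be independent. For a function $U$ on $\R\times\R^k$, define
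\begin{equation}\label{recursion}
f_{L+1}(y)=U(b,y),\qquad f_{j-1}(y)=\frac1{\zeta_j}\log\E_{z_j}e^{\zeta_jf_j(y+z_j)},\qquad V_U(q)=\E f_0(z_0).
\end{equation}
Refining the partition changes neither $S$ nor $V_U$. Let
\[
\Omega_b=\begin{cases}
\{y\in\R:\ |b|\cos\psi+y\sin\psi\ge0\},&k=1,\\
\{y\in\R^2:\ y_1(y_1\cos\psi+y_2\sin\psi)\ge0\},&k=2,
\end{cases}
\]
and write $V_{k,r}$ for $V_U$ when $U(b,y)$ is $0$ on $\Omega_b$ and $-\infty$ elsewhere. Finally, put
\begin{equation}\label{threshold}
\alpha_k(r)=\sup\Bigl\{\alpha\ge0:\ \inf_q\bigl[S(q)+\alpha V_{k,r}(q)\bigr]>-\infty\Bigr\}.
\end{equation}

\begin{theorem}\label{main}
Let $\mathcal R_1$ be the event that a fixed $x_0\neq0$ is $r$-recoverable, and let $\mathcal R_2$ be the event that every $x_0\ne0$ is $r$-recoverable. For $k\in\{1,2\}$, $0<r<1$ and $\alpha>0$, there are $\gamma,n_0>0$ such that the following hold for $n\ge n_0$.
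\begin{itemize}
\item[(a)] If $\alpha>\alpha_k(r)$ and $m\ge\alpha n$, then $\PP(\mathcal R_k)\ge1-e^{-\gamma m}$.
\item[(b)] If $\alpha<\alpha_k(r)$ and $m\le\alpha n$, then $\PP(\mathcal R_k)\le e^{-\gamma n}$.
\end{itemize}
\end{theorem}

For comparison, let $\alpha_0(r)>2$ solve $(\pi/\alpha)\cot(\pi/\alpha)=r^2$. Take a deterministic anchor at angle $\arcsin r$ from $x_0$, and let $m/n\to\alpha$. By \cite{DTL}, the relative error of PhaseMax tends to zero in probability if $\alpha>\alpha_0(r)$, and to a positive limit if $2<\alpha<\alpha_0(r)$. Our second theorem shows that the three thresholds always differ, and bounds the new ones explicitly.

\begin{theorem}\label{bounds}
For every $0<r<1$,
\[
\alpha_0(r)<\alpha_1(r)\le\frac{\pi\sin^2\psi}{\psi-\sin\psi\cos\psi},\qquad \alpha_1(r)+1\le\alpha_2(r)<\infty .
\]
As $r\to1$, we have $\alpha_1(r)\asymp\psi^{-1}$ and $\alpha_2(r)=(\pi+o(1))\,\psi^{-1}\log\psi^{-1}$.
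\end{theorem}

The optimal constant in \cite{HV} is thus $\alpha_1(0.6)$, which lies between $2.41$ and $4.5$. The displayed upper bound on $\alpha_1$ is the tangent cone version of the outer bound in \cite{DTL}. We do not have a closed form for \eqref{threshold}, and we treat only real signals.

\section{Proof}

In this section $n$ is large, and $c,C,\gamma$ denote positive constants that do not depend on $n$. We write $A$ for the matrix with rows $a_i\T$, and $v_\pm$ for the entrywise positive and negative parts of $v$. The \emph{cell} of $x$ is the convex cone $\{z:\ip{a_i,x}\ip{a_i,z}\ge0\text{ for all }i\}$.

Let $\Sigma_N=\{\sigma\in\R^{N\times k}:\sigma\T\sigma=I\}$, with uniform probability measure $\mu_N$. We associate an orthonormal pair $x,u\in\R^n$ with each $\sigma$.
\begin{itemize}
\item For $k=1$, assume $x_0=e_1$. Put $N=n-1$, write $a_i=\operatorname{sign}(b_i)(|b_i|,g_i)$, and let $x=e_1$, $u=(0,\sigma)$.
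\item For $k=2$, put $N=n$, $g_i=a_i$ and $(x,u)=\sigma$. The $b_i$ are dummy variables.
\end{itemize}
In both cases the $b_i$ and $g_i$ are independent standard Gaussians. Put
\[
z=x\cos\psi+u\sin\psi,\qquad d_i(\sigma)=\dist(\sigma\T g_i,\Omega_{b_i}).
\]
Call $\sigma$ \emph{feasible} if all $d_i(\sigma)$ vanish, that is, if $z$ lies in the cell of $x$.

We use four lemmas, proved afterwards. Lemma~\ref{geometry} relates recovery to feasibility, and Lemma~\ref{parisi} computes a free energy. Lemmas~\ref{approx} and~\ref{repair} construct approximately feasible and then feasible frames.

\begin{proof}[Proof of Theorem \ref{main}]
Let $U_\beta(b,y)=-\beta\min\{1,\dist(y,\Omega_b)\}$ and $Z_\beta=\int\exp\sum_{i\le m}U_\beta(b_i,\sigma\T g_i)\,d\mu_N$. By Lemma~\ref{parisi}, if $m/n\to\alpha$, then
\[
\frac1n\E\log Z_\beta\to P(\alpha,\beta):=\inf_q\bigl[S(q)+\alpha V_{U_\beta}(q)\bigr].
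\]
This limit is nonpositive and nonincreasing in $\alpha$. Define
\[
\bar\alpha=\sup\{\alpha\ge0:\ P(\alpha,\beta)/\beta\to0\text{ as }\beta\to\infty\}.
\]
We prove (a) and (b) with $\bar\alpha$ in place of $\alpha_k(r)$, and then show that the two numbers agree.

Let $\bar\alpha<\alpha'<\alpha$, and first take $m_0=\lfloor\alpha'n\rfloor$ measurements. There is $c>0$ such that $P(\alpha',\beta)\le-2c\beta$ for arbitrarily large $\beta$. For such $\beta$, the bounded differences inequality gives $\log Z_\beta\le-c\beta n$ outside an event of exponentially small probability. The same is true of the bound $\|A\|\le C\sqrt n$. If $\sigma_0$ is feasible, the latter bound gives $\sum_id_i(\sigma)\le Cn\|\sigma-\sigma_0\|_F$. A ball of radius $1/\beta$ in $\Sigma_N$ has measure at least $(C\beta)^{-kn}$, by the usual covering bound. Hence
\[
\log Z_\beta\ge-Cn-kn\log(C\beta),
\]
with $C$ independent of $\beta$. This is a contradiction for large $\beta$, so a feasible frame exists with probability at most $e^{-\gamma n}$. For $m\ge\alpha n$, we apply this to $\lfloor m/m_0\rfloor$ disjoint blocks of rows and obtain
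\begin{equation}\label{infeasible}
\PP(\text{some $\sigma$ is feasible})\le e^{-\gamma m}.
\end{equation}
Lemma~\ref{geometry}(i) now gives (a).

Let $\alpha<\bar\alpha$ and $m=\lfloor\alpha n\rfloor$. By Lemma~\ref{repair}, with probability at least $1-e^{-\gamma n}$ there are $x',z'$ at angle greater than $\psi$ with $\ip{a_i,x'}\ip{a_i,z'}>0$ for all $i$, where $x'=x_0$ if $k=1$. This remains true when rows are deleted, so Lemma~\ref{geometry}(ii) gives (b).

On the same event, Lemma~\ref{repair} shows that the feasible frames have measure at least $e^{-Cn}$. Since always $\log Z_\beta\ge-\beta m$, it follows that $P(\alpha,\beta)\ge-C$ for every $\beta$. Monotone convergence in \eqref{recursion} gives $V_{U_\beta}(q)\downarrow V_{k,r}(q)$, so
\[
\inf_\beta P(\alpha,\beta)=\inf_q\bigl[S(q)+\alpha V_{k,r}(q)\bigr].
\]
Thus $\bar\alpha\le\alpha_k(r)$. Conversely, whenever the right side is finite, $P(\alpha,\beta)/\beta\to0$. Thus $\alpha_k(r)\le\bar\alpha$.
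\end{proof}

\begin{lemma}\label{geometry}
Let $\|x_0\|=1$.
\begin{itemize}
\item[(i)] If no vector in the cell of $x_0$ makes angle $\psi$ with $x_0$, then all unit vectors $z$ in that cell satisfy $\ip{x_0,z}>r$, and $x_0$ is $r$-recoverable.
\item[(ii)] If a unit vector $z$ satisfies $\ip{x_0,z}<r$ and $\ip{a_i,x_0}\ip{a_i,z}>0$ for all $i$, then $x_0$ is not $r$-recoverable.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The cell is convex and contains $x_0$, and it contains $-x_0$ only if it is all of $\R^n$. This gives the first claim. If $x\ne x_0$ satisfies the constraints of \eqref{PhaseMax}, then $z=(x_0-x)/\|x_0-x\|$ lies in the cell. Hence $\ip{\phi,z}\ge\ip{x_0,z}-\|\phi-x_0\|>0$.

(ii) Take $\max\{0,\ip{x_0,z}\}<r'<r$ and $\phi=x_0-r'z$. Then $\ip{\phi,z}<0$, and $x_0-tz$ satisfies the constraints for small $t>0$.
\end{proof}

\begin{lemma}\label{parisi}
Let $k\ge1$, let $U:\R\times\R^k\to\R$ be bounded and Lipschitz, and let $m/N\to\alpha$. Then
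\[
\frac1N\E\log\int\exp\sum_{i\le m}U(b_i,\sigma\T g_i)\,d\mu_N(\sigma)\longrightarrow\inf_q\bigl[S(q)+\alpha V_U(q)\bigr].
\]
\end{lemma}
This lemma is proved in Section~\ref{sec:parisi}. For the next two, fix $0<\alpha<\bar\alpha$ and $0<\eta<1/4$ with $\alpha/(1-4\eta)<\bar\alpha$. Put $m=\lfloor\alpha n\rfloor$ and $n'=\lfloor(1-4\eta)n\rfloor$, and identify $\R^{n'}$ with the first $n'$ coordinates of $\R^n$. We find an approximate solution in $\R^{n'}$ and use the spare dimensions to correct it.

\begin{lemma}\label{approx}
For each $\eps>0$, the following holds with probability at least $1-e^{-\gamma n}$. There are unit vectors $x,z\in\R^{n'}$ with $\ip{x,z}=r$, and a matrix $\At$ obtained from $A$ by changing signs of rows, such that
\[
\|(\At x)_-\|\le\eps\sqrt n,\qquad\|(\At z)_-\|\le\eps\sqrt n .
\]
If $k=1$, then $x=x_0$ and $\At x>0$.
\end{lemma}
\begin{proof}
Work in $\R^{n'}$, and let $\mathcal E=\min_\sigma(\sum_{i\le m}d_i(\sigma)^2)^{1/2}$. Choose $\alpha/(1-4\eta)<\alpha'<\bar\alpha$, and extend the sample to $M=\lfloor\alpha'n'\rfloor$ rows. For the extended sample,
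\[
\min_\sigma\sum_{i\le M}\min\{1,d_i(\sigma)\}\le-\beta^{-1}\log Z_\beta\qquad\text{for every }\beta .
\]
Since $\alpha'<\bar\alpha$, the left side has expectation $o(n)$. Fix a small $\tau>0$, so that $M-\tau M\ge m$. With probability at least $1/2$, some $\sigma$ has $d_i(\sigma)\le\tau$ outside a set of $\lfloor\tau M\rfloor$ indices. The rows are exchangeable, so
\[
\PP(\mathcal E\le\tau\sqrt m)\ge\frac12\binom M{\lfloor\tau M\rfloor}^{-1}\ge\frac12e^{-M\tau\log(e/\tau)} .
\]
Now $\mathcal E$ is a $C$-Lipschitz function of $(b_i,g_i)_{i\le m}$. Gaussian concentration therefore gives
\[
\E\mathcal E\le\tau\sqrt m+C\sqrt{1+M\tau\log(e/\tau)} .
\]
As $\tau$ is arbitrary, $\E\mathcal E=o(\sqrt n)$. By concentration again, $\PP(\mathcal E>\eps\sqrt n)\le e^{-\gamma n}$.

Take the vectors $x,z$ associated with a minimizer $\sigma$. If $k=1$, multiply row $i$ by $\operatorname{sign}(b_i)$. If $k=2$, then $\Omega_b$ is the union of the cone $\{y_1\ge0,\ y_1\cos\psi+y_2\sin\psi\ge0\}$ and its negative, and we use the sign of the one nearer to $\sigma\T g_i$. In both cases the $i$th entries of $(\At x)_-$ and $(\At z)_-$ are at most $d_i(\sigma)$.
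\end{proof}

\begin{lemma}\label{repair}
With probability at least $1-e^{-\gamma n}$, there are $x',z'\in\R^n$ at angle greater than $\psi$ such that $\ip{a_i,x'}\ip{a_i,z'}>0$ for all $i$, with $x'=x_0$ if $k=1$. On the same event, the feasible frames have $\mu_N$-measure at least $e^{-Cn}$.
\end{lemma}
\begin{proof}
First, there is $c>0$ such that, outside an event of exponentially small probability, $\|A\|\le C\sqrt n$ and
\begin{align}
\#\{i:|\ip{a_i,v}|<c\}&\le(1-3\eta)n&&\text{for all unit }v\in\R^{n'},\label{few}\\
\|A\T\lambda\|&\ge c\sqrt n\,\|\lambda\|&&\text{whenever }|\operatorname{supp}\lambda|\le(1-\eta)n.\label{invertible}
\end{align}
Indeed, let $B$ be a $p\times p'$ Gaussian matrix with $p'+\eta n\le p\le n$. A $c$-net shows that the event $\{\|B\|\le C\sqrt n,\ s_{\min}(B)\le c\sqrt n\}$ has probability at most $(3/c)^{p'}(C'c)^p\le(3C')^nc^{\eta n}$, with $C'\ge1$ independent of $c$. For small $c$, this survives a union bound over the $2^m$ sets of rows, and gives both \eqref{few} and \eqref{invertible}. We keep this value of $c$.

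Second, we claim that for small $\eps>0$, any choice of row signs, and any $v\in\R^n$ with
\begin{equation}\label{repairable}
\|(\At v)_-\|\le\eps\sqrt n,\qquad\#\{i:(\At v)_i<c/2\}\le(1-2\eta)n,
\end{equation}
there is $v'$ with $\|v'-v\|\le C\eps$ and $\At v'\ge\eps\mathbf 1$. To see this, let $v'$ minimize
\[
w\mapsto\|(\eps\mathbf 1-\At w)_+\|+\tfrac c2\sqrt n\,\|w-v\| .
\]
Comparison with $w=v$ gives $\|v'-v\|\le C\eps$. Put $\lambda=(\eps\mathbf1-\At v')_+$. If $\lambda_i>0$ and $\eps\le c/4$, then either $(\At v)_i<c/2$ or $|\ip{a_i,v'-v}|\ge c/4$. Hence $\lambda$ has at most $(1-2\eta)n+C\eps^2n\le(1-\eta)n$ nonzero entries. If $\lambda\ne0$, the first term of the objective has gradient $-\At\T\lambda/\|\lambda\|$ at $v'$. By \eqref{invertible}, its norm exceeds the Lipschitz constant of the second term, contradicting minimality. So $\lambda=0$, as claimed.

Third, we enlarge the angle by more than this correction can undo. Fix a small $t>0$ and take $x,z,\At$ from Lemma~\ref{approx} with $\eps=t^3$. In this step $C$ does not depend on $t$. Let $J=\{i:|\ip{a_i,z}|<c\}$. By \eqref{few}, the orthogonal complement of $x$, $z$ and $(a_i)_{i\in J}$ has dimension at least $\eta n$. Since $\|a_i\|\le C\sqrt n$, averaging over its unit sphere gives a unit vector $w$ in it with $\sum_i\ip{a_i,w}^6\le Cn$. For every $i$,
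\[
(\At(z+tw))_{i,-}\le2(\At z)_{i,-}+c^{-2}t^3|\ip{a_i,w}|^3 .
\]
This is clear for $i\in J$. For $i\notin J$, the first term on the right suffices if $t|\ip{a_i,w}|\le c$, and otherwise the second term exceeds $t|\ip{a_i,w}|$. Also, if $i\notin J$ and $(\At(z+tw))_i<c/2$, then $(\At z)_i\le-c$ or $t|\ip{a_i,w}|>c/2$. At most $Ct^6n$ indices have either property. Thus $z+tw$ satisfies \eqref{repairable} with $\eps=Ct^3$. So does $x$, by \eqref{few}.

The claim now gives $x',z'$ within $Ct^3$ of $x$ and $z+tw$, with $\At x',\At z'\ge t^3\mathbf1$. If $k=1$, we instead keep $x'=x_0$. The cosine of the angle between $x'$ and $z'$ is
\begin{equation}\label{gain}
\frac r{\sqrt{1+t^2}}+O(t^3)<r
\end{equation}
for small $t$. This proves the first assertion.

Finally, fix this $t$. Let $\Gamma$ be the measure $\mathcal N(0,I_n/n)$, and let $K=\{v:\|v\|\le t^3,\ \|Av\|_\infty\le t^3\}$. By \v Sid\'ak's inequality \cite{Sidak}, $\Gamma(K)$ is at least the product of the measures of the ball and the $m$ slabs, so $\Gamma(K)\ge e^{-Cn}$. Since $K$ is symmetric, $\Gamma(v+K)\ge e^{-n\|v\|^2/2}\Gamma(K)$ for every $v$. Take $z''\in z'+K$, and take $x''\in x'+K$ if $k=2$ or $x''=x_0$ if $k=1$. Then $\At x'',\At z''\ge0$, and \eqref{gain} still holds for this pair. By convexity of the cell, Gram--Schmidt applied to $(x'',z'')$ gives a feasible frame. Gram--Schmidt maps $\Gamma^{\otimes k}$ to $\mu_N$, which proves the second assertion.
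\end{proof}

\section{Proof of the Free Energy Formula}\label{sec:parisi}

Both sides of Lemma~\ref{parisi} are continuous in $U$ for the supremum norm, uniformly in $N$. We may therefore assume that $U$ is smooth with bounded derivatives. Replacing $m$ by a Poisson variable of mean $\alpha N$ changes the left side by $o(1)$. Call the resulting quantity $p_N$.

We add the perturbation of \cite{Potts,Pvec}. The \emph{overlap} of $\sigma,\sigma'\in\Sigma_d$ is $R=\sigma\T\sigma'$, and $R^{\circ p}$ is its entrywise power. Enumerate by $w=1,2,\dots$ the positive semidefinite kernels
\[
K_w(R)=c_w\prod_{j=1}^J\lambda_j\T R^{\circ p}\lambda_j,\qquad p,J\ge1,\quad\lambda_j\in\mathbb Q^k .
\]
Choose $c_w>0$ so that $|K_w|$ and its Lipschitz constant are at most $8^{-w}$ on $\{\|R\|\le1\}$. Let $h_w$ be independent centered Gaussian fields with these covariances. For $s=N^{3/8}$, $\theta\in[0,4]^N$ and $M$ Poisson with mean $\nu\le\alpha N$, put
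\[
\mathcal H(\sigma)=\sum_{i\le M}U(b_i,\sigma\T g_i)+s\sum_{w\le N}\theta_wh_w(\sigma),\qquad Z=\int e^{\mathcal H}d\mu_d,\qquad F(d,\nu,\theta)=\E\log Z .
\]
A bracket with one argument denotes the Gibbs average, and $R_{ll'}$ is the overlap of the $l$th and $l'$th Gibbs samples. The perturbation changes $F$ by $O(s^2)=o(N)$. Gaussian integration by parts, differentiation of the Poisson law, and the Gaussian and Poisson Poincar\'e inequalities give
\begin{equation}\label{basic}
|\partial_{\theta_w}F|\le2\theta_ws^28^{-w},\qquad\partial_\nu F=\E\log\ip{e^{U(b,\sigma\T g)}},\qquad\Var\log Z\le CN .
\end{equation}
Here and below, pairs $(b,g)$ inside a Gibbs average are new independent Gaussians. Let
\[
\Delta_w=F(\theta+N^{-1/8}e_w)+F(\theta-N^{-1/8}e_w)-2F(\theta),
\]
which is nonnegative by convexity. Call a sequence of systems \emph{regular} if $\theta\in[1,3]^N$ and $\Delta_w=o(N^{5/8})$ for each fixed $w$. For $0<\eps\le1$, let $W_\eps(b,y)=-\|y\|^2/(2\eps)-\frac k2\log\eps$.

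We also use the Ruelle cascade $(v_\omega)_{\omega\in\mathbb N^L}$ with parameters $\zeta_1,\dots,\zeta_L$, a random probability measure on the leaves of a tree. Write $\omega\wedge\omega'$ for the depth of the last common ancestor. Give the vertices independent marks, identically distributed within each level. Let $X_\omega$ be a fixed function of the marks between the root and $\omega$, with $\E e^{|X_\omega|}<\infty$. We need three facts \cite[Section 2.3 and Theorem 4.4]{Pbook}.
\begin{itemize}
\item[(C1)] $\E\log\sum_\omega v_\omega e^{X_\omega}$ is computed as in \eqref{recursion}: apply $\zeta_j^{-1}\log\E e^{\zeta_j(\cdot)}$ at levels $j=L,\dots,1$, and then average over the root mark.
\item[(C2)] Given the root mark, $\log\sum_\omega v_\omega e^{X_\omega}$ has variance bounded in terms of the $\zeta_j$ alone. Indeed, before the weights are normalized, the sum has the law of a constant times their total mass, whose logarithm has finite variance.
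\item[(C3)] Two samples from the weights proportional to $v_\omega e^{X_\omega}$ satisfy $\omega\wedge\omega'\ge j$ with averaged probability $1-\zeta_j$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{parisi}, lower bound]
Let $\mathcal I=F(d,\alpha d,\theta)-F(d-1,\alpha(d-1),\theta)$. Let the Gibbs average and $\Delta_w$ refer to the system $(d,\alpha(d-1),\theta)$. For $N^{7/8}<d\le N$, Lemma~\ref{slice} gives
\begin{equation}\label{increment}
\mathcal I\ge\E\log\Bigl\langle\exp\sum_{i\le J}U(b_i,\sigma\T g_i)\Bigr\rangle-\E\log\ip{e^{W_\eps(b,\sigma\T g)}}-C\eps-o(1),
\end{equation}
where $J$ is Poisson with mean $\alpha$. Taking $\eps=1$ shows that $\mathcal I\ge-C$.

Average over these $d$ and over $\theta\in[1,3]^N$. The sum over $d$ telescopes, so the average of $\mathcal I$ is $p_N+o(1)$. By convexity and \eqref{basic}, the average of $\Delta_w$ is at most $CN^{-1/4}s^2=C\sqrt N$. We can therefore choose $(d,\theta)$ with
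\[
\mathcal I+N^{-9/16}\sum_{w\le N}2^{-w}\Delta_w\le p_N+o(1).
\]
As $p_N$ is bounded and $\mathcal I\ge-C$, this sequence of systems is regular. Apply Lemma~\ref{cavity} along a subsequence that realizes $\liminf p_N$. By \eqref{increment}, there are paths $q_l$ such that
\[
\liminf p_N\ge\lim_l\bigl[\alpha V_U(q_l)-V_{W_\eps}(q_l)\bigr]-C\eps .
\]
For $W_\eps$, each step of \eqref{recursion} is a Gaussian integral, and
\[
-2f_j(y)=y\T(D_j+\eps I)^{-1}y+\sum_{i=j+1}^L\frac1{\zeta_i}\log\frac{\det(D_{i-1}+\eps I)}{\det(D_i+\eps I)}+\log\det(D_L+\eps I).
\]
The path $q/(1+\eps)$ has matrices $(D_j+\eps I)/(1+\eps)$ in place of $D_j$. Hence
\[
-V_{W_\eps}(q)=S\Bigl(\frac q{1+\eps}\Bigr)+\frac k2\log(1+\eps).
\]
Lemma~\ref{monotone} gives $|V_U(q)-V_U(q/(1+\eps))|\le C\eps$. Thus $\liminf p_N\ge\inf_q[S(q)+\alpha V_U(q)]-C\eps$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{parisi}, upper bound]
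Fix a path $q$ with $L\ge1$, and put $T_j=\int_{\zeta_j}^1q$. Let $H=(H_0,\dots,H_L)$ be positive semidefinite $k\times k$ matrices. Mark each vertex at level $j$ of the cascade with an $N\times k$ matrix of independent $\mathcal N(0,H_j)$ rows, and let $Y_\omega$ be the sum of the marks from the root to $\omega$. Define
\[
F(\nu,H,\theta)=\E\log\sum_\omega v_\omega\int\exp\Bigl(\mathcal H(\sigma)+\sqrt N\tr(\sigma\T Y_\omega)-\frac N2\sum_j\tr H_j\Bigr)d\mu_N .
\]
We regard $\mathcal H$ as part of the root mark. Then \eqref{basic} holds for this enriched system when $H$ is bounded, with (C2) controlling the additional variance.

For $0<\eps,\delta<1$, maximize
\[
\Theta=\frac{F(aN,H,\theta)}N+\frac12\sum_j\tr(H_jT_j)-a\bigl(V_U(q)+\eps\bigr)-\delta\|H\|_F^2-\frac{s^2}N\sum_w(\theta_w-2)^2
\]
over $a\in[0,\alpha]$, $H_j\succeq0$ and $\theta\in[1,3]^N$. Jensen's inequality gives $F\le CN$ for all $H$, and gives $\Theta\ge0$ at $(0,0,2\cdot\mathbf1)$. So the maximum is attained, at a point with $\|H\|_F\le C/\delta$. At this point, Lemma~\ref{initial} and the boundedness of $U$ show that the first three terms of $\Theta$ sum to at most $C$ for large $N$. Hence $\delta\|H\|_F\le C\sqrt\delta$, with $C$ independent of $\delta$.

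Maximality in $\theta_w$ and \eqref{basic} give $|\theta_w-2|\le3/8$. Comparison with $\theta\pm N^{-1/8}e_w$ then gives $\Delta_w\le2\sqrt N$. The maximizers therefore form a regular sequence.

Suppose that $a>0$ for infinitely many $N$. Apply Lemma~\ref{cavity} along these $N$, obtaining $q_\infty$ and $q_l$. Since $\partial_a\Theta\ge0$ at the maximum,
\begin{equation}\label{timederivative}
\lim_lV_U(q_l)\ge V_U(q)+\eps .
\end{equation}
For a unit vector $v\in\R^k$, the derivative of $\Theta$ in $H_j$ in the direction $vv\T$ is nonpositive. By Gaussian integration by parts, this implies
\[
\E\bigl\langle v\T R_{12}v\;1_{\{\omega^1\wedge\omega^2\ge j\}}\bigr\rangle\ge v\T T_jv-C\sqrt\delta .
\]
The event on the left has probability $1-\zeta_j$ by (C3). The limiting quantile function of $v\T R_{12}v$ is $v\T q_\infty v$. The upper limit of the left side is thus at most $\int_{\zeta_j}^1v\T q_\infty v$, and so
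\[
\int_\zeta^1v\T(q_\infty-q)v\ge-C\sqrt\delta
\]
for $\zeta=\zeta_0,\dots,\zeta_{L+1}$. This integral is concave in $\zeta$ between consecutive $\zeta_j$, so the inequality holds for all $\zeta$. Lemma~\ref{monotone} now gives $\lim_lV_U(q_l)\le V_U(q)+C\sqrt\delta$. For small $\delta$, this contradicts \eqref{timederivative}.

Thus $a=0$ for all large $N$, and Lemma~\ref{initial} gives $\max\Theta\le S(q)+o(1)$. Evaluating $\Theta$ at $(\alpha,0,2\cdot\mathbf1)$ yields $\limsup p_N\le S(q)+\alpha(V_U(q)+\eps)$. Since $q$ and $\eps$ are arbitrary, the proof is complete.
\end{proof}

It remains to prove the four lemmas used above.

\begin{lemma}\label{cavity}
Every regular sequence of systems, enriched or not, has a subsequence with the following property. There are a nondecreasing matrix function $q_\infty$ on $[0,1)$ and paths $q_l\to q_\infty$ in $L^1$ such that $R_{12}$ converges in law to $q_\infty(\zeta)$, with $\zeta$ uniform, and
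\[
\lim_N\E\log\Bigl\langle\exp\sum_{i\le J}f(b_i,\sigma\T g_i)\Bigr\rangle=J\lim_lV_f(q_l)
\]
for every fixed $J$, both for $f=U$ and for each $f=W_\eps$.
\end{lemma}
\begin{proof}
Fix $w$. Put $t=N^{-1/8}$ and $\kappa=\frac12[F(\theta+te_w)-F(\theta-te_w)]$. The variables
\[
X_\pm=\log\ip{e^{\pm(tsh_w-\kappa)}}=\log Z(\theta\pm te_w)-\log Z(\theta)\mp\kappa
\]
have mean $\Delta_w/2$ and variance $O(N)$. Jensen's inequality gives $\ip{|tsh_w-\kappa|}\le\log2+\max(X_+,X_-)$. Since $ts^2=N^{5/8}$, it follows that $\E\ip{|h_w-\E\ip{h_w}|}=o(s)$.

Pass to a subsequence along which the overlap array converges in law. Let $G$ be a continuous function of the overlaps of the first $p$ samples. Integrate by parts in $\E\ip{Gh_w(\sigma^1)}-\E\ip G\E\ip{h_w}$ and divide by $s\theta_w$. Since $R_{11}=I$, the limit satisfies the Ghirlanda--Guerra identities
\[
p\,\E[GK_w(R_{1,p+1})]=\E G\;\E K_w(R_{12})+\sum_{l=2}^p\E[GK_w(R_{1l})].
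\]
By approximation, $K_w$ may be replaced by any bounded measurable function of finitely many quadratic forms in a common entrywise power of $R$. Panchenko's synchronization theorem (\cite{Potts}; see \cite[Section 5]{Pvec}) states that such an array satisfies $R_{ll'}=\Phi(\tr R_{ll'})$, for a deterministic nondecreasing Lipschitz map $\Phi$ into the positive semidefinite matrices. The scalar array $(\tr R_{ll'})$ also satisfies the identities. Off the diagonal, it is therefore the limit in law of the cascade overlap arrays obtained by discretizing the law of $\tr R_{12}$ \cite[Section 2.4]{Pbook}.

Let $q_\infty$ be $\Phi$ composed with the quantile function of $\tr R_{12}$. Let $q_l$ be its step approximations, multiplied by $1-1/l$ so that they are paths. Then $(R_{ll'})$ is the limit in law of the corresponding cascade arrays, which have diagonal blocks $I$ and off-diagonal blocks $Q_{\omega\wedge\omega'}$.

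The variable $X=\ip{\exp\sum_{i\le J}f(b_i,\sigma\T g_i)}$ is bounded, and $\E\log^2X\le C$ by Jensen's inequality. So $\E\log X$ is approximated, uniformly over all systems, by linear combinations of moments of $X$. Each moment is the expectation of a continuous function of finitely many overlaps. On a cascade array, the same functions give the moments of $\sum_\omega v_\omega\exp\sum_{i\le J}f_L(y_{i,\omega})$. Here $f_L$ is as in \eqref{recursion}, with label $b_i$ in the $i$th term, and the $y_i$ are independent Gaussian fields with covariance $Q_{\omega\wedge\omega'}$. This sum obeys the same bounds as $X$, and by (C1) its expected logarithm is $JV_f(q_l)$.
\end{proof}

\begin{lemma}\label{slice}
Let $N^{7/8}<d\le N$ and $\nu\le\alpha d$. With the Gibbs average of the system $(d,\nu,\theta)$,
\[
F(d,\nu,\theta)-F(d-1,\nu,\theta)\ge-\E\log\ip{e^{W_\eps(b,\sigma\T g)}}-C\eps-o(1).
\]
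Here $C$ does not depend on $\eps$, and $o(1)$ is uniform in $d,\nu,\theta$ for fixed $\eps$.
\end{lemma}
\begin{proof}
Given $g$, the density of $y=\sigma\T g$ under $\mu_d$ is
\[
\rho_g(y)=c_d\|g\|^{-k}\Bigl(1-\frac{\|y\|^2}{\|g\|^2}\Bigr)_+^{(d-k-2)/2},\qquad c_d\sim\Bigl(\frac d{2\pi}\Bigr)^{k/2}.
\]
Let $Z_{g,y}$ be the conditional $\mu_d$-average of $e^{\mathcal H}$ given $\sigma\T g=y$. Under this conditioning,
\[
\sigma=\sigma'(I-tt\T)^{1/2}+\frac g{\|g\|}t\T,\qquad t=\frac y{\|g\|},
\]
where $\sigma'$ is a uniform frame in $g^\perp$. The overlaps of the frames $\sigma$ differ from those of the frames $\sigma'$ by $O(\|t\|^2)$. The covariances of the fields $\sigma\T g_i$ and $h_w(\sigma)$ are Lipschitz functions of the overlap, and $U$ has bounded derivatives. Gaussian interpolation between the two families of fields therefore gives, for fixed $g$ and $y$,
\[
|\E\log Z_{g,y}-F(d-1,\nu,\theta)|\le C(\nu+s^2)\|t\|^2\le Cd\,\|y\|^2/\|g\|^2 .
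\]

Now $(2\pi)^{-k/2}e^{W_\eps}$ is the density of $\mathcal N(0,\eps I)$. Let $\chi_g$ be the mass that this law gives to $\{\|y\|\le\|g\|/2\}$, and let $\xi$ have this law conditioned on that ball. By Jensen's inequality,
\[
\log\ip{e^{W_\eps(b,\sigma\T g)}}\ge\log\chi_g+\E_\xi\log\bigl[(2\pi)^{k/2}\rho_g(\xi)\bigr]+\E_\xi\log Z_{g,\xi}-\log Z .
\]
Take expectations and use $\E\|\xi\|^2/\|g\|^2\le k\eps/(d-2)$. The first term is $o(1)$, the second is at least $-C\eps-o(1)$, and the third is at least $F(d-1,\nu,\theta)-C\eps$.
\end{proof}

\begin{lemma}\label{monotone}
If two paths satisfy $\int_\zeta^1(q'-q)\succeq-\tau I$ for every $\zeta$, then $V_U(q')\le V_U(q)+C\tau$, where $C$ depends only on $U$.
\end{lemma}
\begin{proof}
Use a common partition and interpolate linearly from $q$ to $q'$. At an intermediate path, consider the chain $y_0=z_0$, $y_j=y_{j-1}+z_j$, with the law of $z_j$ tilted by $\exp\zeta_j(f_j(y_j)-f_{j-1}(y_{j-1}))$. Differentiating \eqref{recursion} shows that $\nabla f_j(y_j)$ is a martingale bounded by $\|\nabla U\|_\infty$. So the matrices $P_j=\E[\nabla f_j\nabla f_j\T(y_j)]$ are nondecreasing and bounded.

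By Gaussian integration by parts, the derivative of $V_U$ in the covariance of $z_j$ is $\frac12G_j$, where $G_j=\E\nabla^2f_j(y_j)+\zeta_jP_j$. Differentiating \eqref{recursion} twice gives $G_{j+1}=\E\nabla^2f_j(y_j)+\zeta_{j+1}P_j$. With $P_{-1}=0$, the derivative along the interpolation is therefore
\[
-\frac12\sum_{j=0}^L(\zeta_{j+1}-\zeta_j)\tr\bigl[P_j(Q_j'-Q_j)\bigr]=-\frac12\sum_{j=0}^L\tr\Bigl[(P_j-P_{j-1})\int_{\zeta_j}^1(q'-q)\Bigr]\le\frac\tau2\tr P_L.\qedhere
\]
\end{proof}

\begin{lemma}\label{initial}
Uniformly for bounded $H$ and all $\theta$, the enriched system satisfies
\[
\frac1NF(0,H,\theta)+\frac12\sum_j\tr(H_jT_j)\le S(q)+o(1).
\]
\end{lemma}
\begin{proof}
We may drop the perturbation. We first show that, uniformly in $Y$ and in bounded $B\succ0$,
\begin{equation}\label{gaussbound}
\log\int e^{\sqrt N\tr(\sigma\T Y)}d\mu_N\le\frac12\tr(YB^{-1}Y\T)+\frac N2(\tr B-k-\log\det B)+o(N).
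\end{equation}
A standard Gaussian $N\times k$ matrix has polar decomposition $X=\sqrt N\sigma\Pi$, with $\sigma\sim\mu_N$ independent of $\Pi$. The event $\|\Pi-I\|\le N^{-1/4}$ has probability at least $1/2$. By rotation invariance, the conditional means of $\Pi$ and $\Pi^2$ on this event are $c_1I$ and $c_2I$, where $c_1,c_2\to1$. We have
\[
\E\exp\Bigl(\frac{\tr(X\T Y)}{c_1}-\frac12\tr\bigl[X(c_1^{-2}B-I)X\T\bigr]\Bigr)=\det(c_1^{-2}B)^{-N/2}e^{\frac12\tr(YB^{-1}Y\T)} .
\]
Restricting to the event and applying Jensen's inequality in $\Pi$ gives \eqref{gaussbound}.

Put $B_j=D_0^{-1}+\sum_{l=1}^j\zeta_lH_l$, and use \eqref{gaussbound} with $B=B_L$. The recursion in (C1) is monotone. On each row, its step at level $j$ sends $\frac12y\T B_j^{-1}y$ to $\frac12y\T B_{j-1}^{-1}y+\frac1{2\zeta_j}\log(\det B_j/\det B_{j-1})$. So twice the quantity to be bounded is at most $o(1)$ plus
\[
\tr B_L-k-\log\det B_L+\sum_{j=1}^L\frac1{\zeta_j}\log\frac{\det B_j}{\det B_{j-1}}+\tr(H_0D_0)-\sum_{j=0}^L\tr[H_j(I-T_j)].
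\]
We have $I-T_0=D_0$, so the terms in $H_0$ cancel. For $j\ge1$, we have $H_j=(B_j-B_{j-1})/\zeta_j$ and $I-T_j=D_j+\zeta_jQ_j=D_{j-1}+\zeta_jQ_{j-1}$. Summation by parts turns the last display into
\[
\tr(Q_0D_0^{-1})+\frac{\log\det D_0}{\zeta_1}+\sum_{j=1}^L\Bigl(\frac1{\zeta_j}-\frac1{\zeta_{j+1}}\Bigr)\bigl[\log\det B_j-\tr(B_jD_j)+k\bigr].
\]
The $j$th bracket is at most $-\log\det D_j$, and with this replacement the expression equals $2S(q)$.
\end{proof}

\section{Proof of the Explicit Bounds}

\begin{proof}[Proof of Theorem \ref{bounds}]
Take $m=\lfloor\alpha n\rfloor$ unless stated otherwise. By \eqref{infeasible} and Lemma~\ref{repair}, the probability that a feasible frame exists is exponentially small if $\alpha>\alpha_k(r)$, and tends to one if $\alpha<\alpha_k(r)$.

\emph{Lower bound on $\alpha_1$.} Take $r'>r$ close to $r$, and $\alpha_0(r)<\alpha<\alpha_0(r')$. Let $x_0=e_1$ and $\phi=\sqrt{1-r'^2}\,e_1+r'e_2$. By the result of \cite{DTL} quoted in Section~2, PhaseMax fails with high probability. So the cell of $x_0$ contains a unit vector $z$ with $\ip{\phi,z}\le0$. If $\alpha>\alpha_1(r)$, then $z_1>r$ by Lemma~\ref{geometry}(i), and hence $z_2\le-(r/r')\sqrt{1-r'^2}$. As $r'\downarrow r$, these inequalities force $z$ to approach the deterministic vector $z_*=re_1-\sqrt{1-r^2}\,e_2$, uniformly in $n$. Choose row signs so that $\At x_0\ge0$. With high probability, $\|(\At z_*)_-\|\ge c\sqrt m$ and $\|A\|\le3\sqrt m$, where $c$ depends only on $r$. This contradicts $\At z\ge0$ when $r'$ is close enough to $r$. Hence $\alpha_1(r)\ge\alpha>\alpha_0(r)$.

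\emph{Upper bound on $\alpha_1$.} A feasible frame exists if and only if
\[
\min_{\|\sigma\|=1}\ \max_{\lambda\ge0,\,\|\lambda\|=1}\ \sum_i\lambda_i\bigl(-\ip{g_i,\sigma}-|b_i|\cot\psi\bigr)\le0 .
\]
By Gordon's comparison inequality \cite{Gordon}, this has probability at most $2\PP(\|(\xi-|b|\cot\psi)_+\|\le\|h\|)$, where $\xi\in\R^m$ and $h\in\R^{n-1}$ are independent standard Gaussians. Polar coordinates give
\[
\E(\xi_1-|b_1|\cot\psi)_+^2=\frac{2}{\pi\sin^2\psi}\int_0^\psi\sin^2t\,dt=\frac{\psi-\sin\psi\cos\psi}{\pi\sin^2\psi},
\]
and the bound follows from the law of large numbers. As $r\to1$, this bound is asymptotic to $3\pi/(2\psi)$, while $\alpha_0(r)\sim\pi/(\sqrt3\,\psi)$. So $\alpha_1(r)\asymp\psi^{-1}$.

\emph{The gap between $\alpha_1$ and $\alpha_2$.} Let $\alpha<\alpha_1(r)$ and $m=n-1+\lfloor\alpha n\rfloor$. Let $x$ be a unit vector orthogonal to $a_1,\dots,a_{n-1}$. It is independent of the other rows. With high probability, Lemma~\ref{repair} gives $z$ at angle greater than $\psi$ from $x$, with $\ip{a_i,x}\ip{a_i,z}>0$ for $i\ge n$. For small $t>0$, the vector $z$ lies in the cell of $x+tz$ for all $m$ rows, and the angle still exceeds $\psi$. So there is a feasible frame for $k=2$, and $\alpha+1\le\alpha_2(r)$.

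\emph{Upper bound on $\alpha_2$.} Let $\alpha>2$, and suppose that $z$ lies in the cell of $x$ at angle $\psi$. Both vectors lie in a pointed cone $\{v:\At v\ge0\}$. Caps of radius less than $\pi/2$ are convex, so this cone has an extreme ray $v$ at angle at least $\psi$ from $z$. Delete $n-1$ rows orthogonal to $v$. For the remaining rows, the cell of $v$ contains $z$. It therefore has an extreme ray $v'$ at angle $\vartheta\ge\psi$ from $v$, orthogonal to $n-1$ further rows.

For fixed sets of rows and orientations, $v$ and $v'$ are independent and uniform, and $\vartheta$ has density at most $\sqrt n\,\vartheta^{n-2}$. Each other row separates $v$ from $v'$ with probability $\vartheta/\pi$. A feasible frame thus exists with probability at most
\[
4\pi\sqrt n\,\binom m{n-1}^2\max_{\vartheta\ge\psi}\vartheta^{n-2}e^{-(m-2n)\vartheta/\pi}.
\]
This tends to zero if $(\alpha-2)\psi/\pi>\max\{1,\log(e^2\alpha^2\psi)\}$. Hence $\alpha_2(r)$ is finite, and is at most $(\pi+o(1))\psi^{-1}\log\psi^{-1}$ as $r\to1$.

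\emph{Lower bound on $\alpha_2$.} Fix $0<\eps<1$, let $\psi$ be small, and take $\alpha=(1-\eps)\pi\psi^{-1}\log\psi^{-1}$. Put $\tau=\tan(\psi/2)$. Let $Z$ be the normalized measure of the unit vectors $v\perp e_1$ with $|\ip{a_i,v}|\ge\tau|a_{i1}|$ for all $i$. For any such $v$, the vectors $v\cos(\psi/2)\pm e_1\sin(\psi/2)$ give a feasible frame.

Condition on the first column of $A$, and let $p_i$ be the probability that a fixed $v$ violates the $i$th inequality. Two vectors at angle $\vartheta$ both violate it with probability at most $\min\{p_i,p_i^2/\rho\}$, where $\rho=\sin\vartheta$. Consequently,
\[
\frac{\E Z^2}{(\E Z)^2}\le\E_\vartheta\exp\min\Bigl\{\Bigl(\frac1\rho-1\Bigr)\sum_i\frac{p_i^2}{(1-p_i)^2},\ \sum_i\log\frac1{1-p_i}\Bigr\}.
\]
As $\psi\to0$, dominated convergence gives $\E[p_i^2/(1-p_i)^2]\sim\psi^2/(2\pi)$ and $-\E\log(1-p_i)\sim\psi/\pi$. So, with high probability, the two sums are at most $(1-\eps/2)n\psi\log\psi^{-1}$ and $(1-\eps/2)n\log\psi^{-1}$. Use the first when $\rho\ge\psi$, noting that $(\rho^{-1}-1)/\log\rho^{-1}$ is decreasing, and use the second when $\rho<\psi$. In both cases the exponential is at most $\rho^{-(1-\eps/2)n}$. The density of $\vartheta$ is at most $\sqrt n\,\rho^{n-3}$, so the moment ratio is at most $\pi\sqrt n$ for large $n$. By Cauchy--Schwarz, $\PP(Z>0)\ge1/(2\pi\sqrt n)$. This is not exponentially small, so $\alpha\le\alpha_2(r)$.
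\end{proof}

\end{document}
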